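\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
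\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\id}{id}

\title[Hilbert schemes of points and symmetric powers of skeletons]{Hilbert schemes of points and symmetric powers of skeletons in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth quasi-projective variety over a non-Archimedean field. We prove that the analytification of the Hilbert scheme of $d$ points on $X$ strongly deformation retracts onto the $d$-th symmetric power of a skeleton of $X$, taken modulo the Galois action, and that the retraction is the specialization of zero-cycles. The same holds for the Quot scheme of points of every coherent sheaf of positive rank. The dimension and the ground field are arbitrary, and no semistable model is required. This extends a theorem of Brandt and Ulirsch on curves. For singular $X$ we still determine the homotopy type, by showing that the Quot-to-Chow morphism is a homotopy equivalence with contractible fibers. It follows that the compactified Jacobian of any integral curve has the homotopy type of a real torus.
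\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a field $K$ that is complete with respect to a non-trivial non-Archimedean absolute value. We assume nothing about its characteristic or about its residue field $k$. Let $C$ be the completion of an algebraic closure $\overline K$ and set $G=\Aut(\overline K/K)$, so that $V^{\an}=V_C^{\an}/G$ for every $K$-scheme $V$ of finite type. Given a quasi-projective $K$-scheme $X$, a coherent sheaf $E$ on $X$, and $d\geq 1$, the \emph{Quot scheme} $\Quot^d(E)$ parametrizes the quotients $E\twoheadrightarrow T$ of length $d$. For $E=\calO_X$ it is the \emph{Hilbert scheme} $\Hilb^d(X)$. Recording the support of $T$ with multiplicities defines the projective \emph{Quot-to-Chow morphism}
\[
\pi\colon \Quot^d(E)\longrightarrow X_d=X^d/S_d
\]
(see \cite[Section 6]{Gro61}). For a topological space $Y$ we write $\Sym^d(Y)=Y^d/S_d$.

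When $X$ is a smooth projective curve, we have $\Hilb^d(X)=X_d$. Assume in addition that $k$ is algebraically closed and contained in $K$, and that $X$ has a semistable model with a section and with dual tropical curve $\Gamma$. The main theorem of Brandt and Ulirsch \cite{BU22} then says that $\Sym^d(\Gamma)$ is a skeleton of $X_d^{\an}$ and that the retraction onto it is Baker's specialization of divisors. Their proof constructs a polystable model of $X_d$. This method is unavailable in higher dimension, where $\Hilb^d(X)$ can be reducible \cite{Iar72} and non-reduced \cite{Jel20}. We show that the description of the skeleton nevertheless remains true.

By a \emph{skeleton} of $X$ we mean a $G$-stable compact polyhedron $\Sigma\subseteq X_C^{\an}$ made of monomial valuations, together with an equivariant retraction $\rho\colon X_C^{\an}\rightarrow\Sigma$ that is a homotopy equivalence; see Definition~\ref{def_skeleton}. The skeleton of a polystable model is an example. Set
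\[
\Sigma_d=\Sym^d(\Sigma)/G \ .
\]
If $\Sigma$ comes from a polystable model and $k$ is algebraically closed, then $G$ acts trivially and $\Sigma_d=\Sym^d(\Sigma)$. A point of $\Quot^d(E)^{\an}$ is represented by a quotient $E_L\twoheadrightarrow T$ over an algebraically closed non-Archimedean extension $L$ of $C$, and the \emph{tropicalization map} is
\[
\trop\colon \Quot^d(E)^{\an}\longrightarrow \Sigma_d\ ,\qquad [E_L\twoheadrightarrow T]\longmapsto\sum_{x\in X(L)}\length(T_x)\cdot\rho(x)\ .
\]
The following is our main result.

\begin{maintheorem}\label{thm_main}
Let $X$ be a smooth, geometrically connected, quasi-projective variety of positive dimension over $K$. Then $X$ has a skeleton. For every skeleton $(\Sigma,\rho)$ of $X$, every coherent sheaf $E$ of positive rank, and every $d\geq 1$, the tropicalization map has a continuous section
\[
\mu\colon \Sigma_d\longrightarrow \Quot^d(E)^{\an}
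\]
such that $\mu\circ\trop$ is a strong deformation retraction of $\Quot^d(E)^{\an}$ onto $\mu(\Sigma_d)\simeq\Sigma_d$. The section is canonical if $E$ has rank one. In general it depends only on a basis of the generic fiber of $E$.
\end{maintheorem}

So the polyhedron $\Sigma_d$ is independent of $E$, and the components of the Hilbert scheme that consist of non-smoothable subschemes add nothing to its homotopy type. For instance, if $\Sigma$ is a $2$-sphere with trivial Galois action, then every $\Quot^d(E)^{\an}$ deformation retracts onto $\Sym^d(S^2)\simeq\mathbb{CP}^d$.

In the setting of \cite{BU22} we obtain the same subset of $X_d^{\an}$ and the same retraction as Brandt and Ulirsch (see Proposition~\ref{prop_curves}). They also match the cells of $\Sym^d(\Gamma)$ with the strata of their model. That statement has no counterpart for a singular Hilbert scheme, and we do not reprove it.

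\subsection*{Singular varieties}
If $X$ is singular, a section of the tropicalization map need not exist, already for two points on a nodal cubic (see Example~\ref{ex_node}). The statement on homotopy types survives in full.

\begin{maintheorem}\label{thm_homotopy}
Let $X$ be a quasi-projective $K$-scheme without isolated points, let $E$ be a coherent sheaf whose support is $X$, and let $d\geq1$.
\begin{enumerate}[(i)]
\item The map $\pi^{\an}\colon\Quot^d(E)^{\an}\rightarrow X_d^{\an}$ is a homotopy equivalence with contractible fibers. It remains a homotopy equivalence after base change along any morphism $Z\rightarrow X_d$ from a quasi-projective $K$-scheme.
\item The natural map $X_d^{\an}\rightarrow\Sym^d(X_C^{\an})/G$ is a homotopy equivalence.
\end{enumerate}
In particular, if $K$ is algebraically closed, then $\Quot^d(E)^{\an}$ is homotopy equivalent to $\Sym^d(X^{\an})$.
\end{maintheorem}

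The key idea is to filter a quotient of length $d$ by a complete flag. The scheme of such flags maps both to $X^d$ and to $\Quot^d(E)\times_{X_d}X^d$. Each of the two maps is a composition of morphisms whose fibers are non-empty projective spaces. The dimensions of these spaces jump, but their analytifications are always contractible, and this is all that matters. Smith theory then allows us to divide by $S_d\times G$.

\subsection*{Compactified Jacobians}
For a smooth curve, the skeleton of the Jacobian is the tropical Jacobian \cite{BR15}. Applying Theorem~\ref{thm_homotopy} to the dualizing sheaf, we obtain a homotopical version of this fact for curves with arbitrary singularities.

\begin{maincorollary}\label{cor_Jacobian}
Suppose that $K$ is algebraically closed. Let $X$ be an integral projective curve and let $b$ be the first Betti number of $X^{\an}$. The analytification of the compactified Jacobian of $X$ is homotopy equivalent to $(S^1)^b$.
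\end{maincorollary}

\subsection*{Complements and related works}
The closest earlier result besides \cite{BU22} is due to Shen \cite[Section 6]{She16}. He describes a skeleton of the symmetric power $X_d$ itself, when $X$ is projective with a strictly polystable model and $k$ is algebraically closed. For Hilbert schemes of surfaces, Brown and Mazzon \cite{BM19} identify the essential skeleton in the case of K3 surfaces in equal characteristic zero. Dual complexes of explicit degenerations are computed by Gulbrandsen, Halle, Hulek, and Zhang \cite{GHHZ21} and by Shafi and Tschanz \cite{ST25}. In these works the Hilbert scheme is smooth. We know of no earlier description of $\Hilb^d(X)^{\an}$ for a general $X$ of dimension at least three.

Brown and Foster \cite{BF19} show that projective bundles over smooth projective varieties induce homotopy equivalences in equal characteristic zero. The idea of treating projective spaces of jumping dimension by a Vietoris theorem is Shen's \cite[Section 4]{She16}. Lemma~\ref{lem_Vietoris} removes the finite field extension that his argument needs. Adding one point at a time by projectivizing a universal sheaf is a classical device, used for example in \cite{EL99}, and the fiber product $\Hilb^d(X)\times_{X_d}X^d$ underlies Haiman's isospectral Hilbert scheme \cite{Hai01}. Throughout we rely on the tameness theorems of Hrushovski and Loeser \cite{HL16}, from which the existence of a skeleton in Theorem~\ref{thm_main} follows quickly.

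\section{Quotients of polyhedra and homotopy equivalences}\label{sec_topology}

\subsection{Tame spaces}
Let $H$ be a profinite group. We call an $H$-space \emph{tame} if it is equivariantly homeomorphic to an invariant union of open simplices in a finite simplicial complex, on which $H$ acts simplicially through a finite quotient. The following facts are standard and are seen by barycentric subdivision. A tame $H$-space admits an equivariant strong deformation retraction onto a compact tame subspace. Its orbit space is tame for the trivial group, and its $d$-th power is a tame $(S_d\times H)$-space. Being separable, metrizable, finite-dimensional, and locally contractible, a tame space is an absolute neighborhood retract (ANR).

\subsection{Orbit spaces}
The next lemma is a relative form of the fact that a finite quotient of a contractible polyhedron is contractible (see \cite{Oli76}). We need two results from Smith theory \cite[Chapter III]{Bre72}. Let $H'$ be a finite group and let $W$ be a finite-dimensional $H'$-CW complex that is acyclic over $\mathbb Z$. Then:
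\begin{enumerate}[(a)]
\item if $H'$ is a $p$-group, the fixed locus $W^{H'}$ is connected;
\item the orbit space $W/H'$ is acyclic over $\mathbb Z$.
\end{enumerate}

\begin{lemma}\label{lem_orbit}
Let $Y$ and $Z$ be $H$-spaces that are equivariantly homotopy equivalent to tame $H$-spaces. If an equivariant map $Y\rightarrow Z$ is a homotopy equivalence of the underlying spaces, then $Y/H\rightarrow Z/H$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Equivariant homotopies descend to orbit spaces. So we may assume that $H$ is finite and that $Y$ and $Z$ are finite $H$-CW complexes. By cellular approximation and the mapping cylinder we may take $Y$ to be a subcomplex of $Z$. Replacing $Z$ by a connected component and $H$ by its stabilizer, we may also assume that $Z$ is connected.

Let $\widetilde Z$ be the universal cover of $Z$. The preimage $\widetilde Y$ of $Y$ is the universal cover of $Y$. The lifts of the elements of $H$ form an extension $\widetilde H$ of $H$ by $\Pi=\pi_1(Z)$, which acts on $\widetilde Z$ with finite stabilizers. Let $N\subseteq \widetilde H$ be the normal subgroup generated by the elements with a fixed point in $\widetilde Z$. Each such element has finite order, so it is a product of powers of itself that have prime power order. Apply (a) to the acyclic complex obtained from $\widetilde Z$ by collapsing $\widetilde Y$ to a point. We find that an element of prime power order with a fixed point in $\widetilde Z$ also has one in $\widetilde Y$. Hence $N$ is also the subgroup generated by the elements with a fixed point in $\widetilde Y$.

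By Armstrong's theorem \cite{Arm68}, the quotient of a simply connected, locally finite complex by a discontinuous group that is generated by elements with fixed points is simply connected. So $\widetilde Y/N$ and $\widetilde Z/N$ are simply connected. The group $\widetilde H/N$ acts freely on both. They are therefore the universal covers of $Y/H$ and $Z/H$, with the same deck group.

Set $N_0=N\cap\Pi$. The pair $(\widetilde Z/N_0,\widetilde Y/N_0)$ is a covering of $(Z,Y)$, so its relative homology vanishes. The group $N/N_0$ is finite. Collapsing the subcomplex and applying (b), we see that the relative homology of $(\widetilde Z/N,\widetilde Y/N)$ vanishes as well. Whitehead's theorem finishes the proof.
\end{proof}

\subsection{Maps with contractible fibers}
Berkovich spaces need not be metrizable, so we use the following sheaf-theoretic form of the Vietoris theorem. Contractible spaces are non-empty by convention.

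\begin{lemma}\label{lem_Vietoris}
Let $f\colon Y\rightarrow Z$ be a proper map of locally compact Hausdorff spaces that have the homotopy type of CW complexes. If all fibers of $f$ are contractible, then $f$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
By proper base change, the stalks of direct images under $f$ are computed on the fibers. So $f_\ast f^{\ast}\mathcal F=\mathcal F$ for every sheaf of sets $\mathcal F$ on $Z$, and $R^qf_\ast f^\ast\mathcal F=0$ for $q>0$ if $\mathcal F$ is abelian. Hence $f$ induces bijections on $H^0$ with constant coefficients and on all $H^q$ with coefficients in a local system of abelian groups on $Z$.

Let $\Lambda$ be a discrete group and let $\mathcal P$ be a $\Lambda$-torsor on $Y$. It has a section on each fiber, so all stalks of $f_\ast \mathcal P$ are non-empty. Thus $f_\ast\mathcal P$ is a torsor under $f_\ast\Lambda=\Lambda$, and $f^\ast f_\ast\mathcal P\rightarrow\mathcal P$ is an isomorphism. Therefore $f$ also induces a bijection on $H^1(-,\Lambda)$.

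All these cohomology sets are homotopy invariant. A map of CW complexes that induces bijections on all of them is a homotopy equivalence \cite[Chapter II, Section 3, Proposition 4]{Qui67}.
\end{proof}

\begin{lemma}\label{lem_strong}
Suppose that a space $Y$ strongly deformation retracts onto a tame subspace $\Upsilon$. Let $A\subseteq\Upsilon$ be homeomorphic to a compact polyhedron and suppose that $A\hookrightarrow Y$ is a homotopy equivalence. Then every retraction $r\colon Y\rightarrow A$ is homotopic to $\id_Y$ relative to $A$.
\end{lemma}

\begin{proof}
Both $A$ and $\Upsilon$ are ANRs, so $A\hookrightarrow\Upsilon$ is a cofibration. Since it is a homotopy equivalence, $A$ is a strong deformation retract of $\Upsilon$, and hence of $Y$. Choose a homotopy $g_t$ relative to $A$ from $\id_Y$ to some retraction $r'$ onto $A$. Then $r\circ g_{1-t}$ is a homotopy relative to $A$ from $r\circ r'=r'$ to $r$.
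\end{proof}

\section{Skeletons without models}\label{sec_skeletons}

\subsection{The theorems of Hrushovski and Loeser}
We collect what we need from \cite{HL16}. Nilpotents play no role, since they do not affect the underlying space of an analytification.

\begin{theorem}[Hrushovski--Loeser]\label{thm_HL}
Let $V$ be a quasi-projective $K$-scheme.
\begin{enumerate}[(i)]
\item Let a finite group $H$ act on $V$. There is an $(H\times G)$-equivariant strong deformation retraction $(h_t)$ of $V_C^{\an}$ onto a tame $(H\times G)$-space $\Upsilon$. Given an open subset $U\subseteq V$ and finitely many $f_j\in\calO(U)$, it can be chosen to preserve $U_C^{\an}$ and the functions $|f_j|$.
\item Suppose that $V$ is smooth and geometrically connected of dimension $n$. There is a $G$-equivariant strong deformation retraction of $V_C^{\an}$ onto a tame $G$-space $\Upsilon$ with the following properties. All its points lie over the generic point of $V_C$, and for suitable $f_1,\ldots,f_m\in\overline K(V)^\ast$ the map $(-\log|f_j|)_j$ is a homeomorphism from $\Upsilon$ onto a semilinear subset of $\R^m$ that has dimension $n$ at every point.
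\item For quasi-projective $C$-schemes $W$ and $W'$, the map $(W\times W')^{\an}\rightarrow W^{\an}\times W'^{\an}$ is a homotopy equivalence.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 11.1.1]{HL16}, transferred to Berkovich spaces by \cite[Corollary 14.1.6 and Theorem 14.2.1]{HL16}. The homotopy is definable over $K$, which gives the $G$-equivariance. The space $\Upsilon$ is a definable subset of $(\R\cup\{\infty\})^w$ for a finite $G$-set $w$, and $H$ acts on it definably, so it is tame by equivariant triangulation. Part (ii) is the smooth case of the same theorem; see \cite[Chapter 12]{HL16} and the discussion of retraction skeletons in \cite{DHLY24}. Part (iii) is contained in \cite[Theorem 14.2.3]{HL16}. Note that, by (i), the space $V^{\an}=V_C^{\an}/G$ has the homotopy type of a CW complex.

\subsection{Monomial subsets}
Let $V$ be a geometrically integral $K$-variety of dimension $n$. The points of $V_C^{\an}$ over the generic point are the absolute values on $C(V)$ that extend the one on $C$. We say that a tuple $f=(f_1,\ldots,f_n)$ of non-zero functions is a system of \emph{monomial coordinates} for an absolute value $x$ if
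\[
\Big|\sum_I a_If^I\Big|_x=\max_I\, |a_I|\,|f^I|_x
\]
for all Laurent polynomials with coefficients $a_I\in C$. We write $\Sk(f)\subseteq V_C^{\an}$ for the set of all such $x$. For the standard coordinates $T_1,\ldots,T_n$ of $\Gm^n$ we obtain the standard skeleton $\Sk_n$. It is closed, and $\val=(-\log|T_i|)_i$ maps it homeomorphically onto $\R^n$.

If the $f_i$ are units on a dense open subset $U\subseteq V$, then $\Sk(f)=f^{-1}(\Sk_n)$ for the induced morphism $f\colon U\rightarrow\Gm^n$. In particular $\Sk(f)$ is closed in $U_C^{\an}$. If it is non-empty, the $f_i$ are algebraically independent, and after shrinking $U$ the morphism $f$ is finite and flat over an open subset of $\Gm^n$. Such morphisms are open \cite[Proposition 3.2.7]{Ber93}. Hence
\begin{equation}\label{eq_open}
\val\circ f\colon\Sk(f)\longrightarrow\R^n\quad\text{is open and has finite fibers.}
\end{equation}

\begin{definition}
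A subset of $V_C^{\an}$ is \emph{monomial} if it is contained in a finite union of sets $\Sk(f)$ with $f\in (K(V)^\ast)^n$.
\end{definition}

The next two lemmas are variants of known facts about such subsets (compare \cite{Duc12}). The first holds over any non-Archimedean field.

\begin{lemma}\label{lem_open}
Let $W$ be a topological space and let $\phi\colon W\rightarrow\Gm^{n,\an}$ be continuous. If $\val\circ\phi$ is open, then $\phi(W)\subseteq\Sk_n$.
\end{lemma}

\begin{proof}
Otherwise there is a Laurent polynomial with $|\sum a_IT^I|<\max|a_IT^I|$ at some point of $\phi(W)$. This inequality holds on a non-empty open subset of $W$. On that subset the maximum is attained at least twice. Its image under $\val\circ\phi$ therefore lies in a finite union of affine hyperplanes and is not open.
\end{proof}

\begin{lemma}\label{lem_algebraic}
Let $\Omega$ be an algebraic closure of $C(V)$ and let $t_1,\ldots,t_m\in\Omega^\ast$ be algebraic over $K(V)$. Let $\Sigma$ be a set of absolute values on $C(V)$ extending the one on $C$. Suppose that every $x\in\Sigma$ has an extension to $\Omega$ for which some $n$ of the $t_j$ are monomial coordinates. Then $\Sigma$ is monomial.
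\end{lemma}

\begin{proof}
Let $F\subseteq K(V)^\ast$ be the finite set of non-zero coefficients of the minimal polynomials of the $t_j$. Fix $x$ and an extension as in the statement, and consider the graded domain
\[
\gr\Omega=\bigoplus_{s>0}\{a\in\Omega: |a|_x\leq s\}/\{a\in\Omega:|a|_x<s\}\ .
\]
Non-zero elements of $\Omega$ are monomial coordinates exactly when their initial forms are algebraically independent over $\gr C$. Keep only the terms of largest absolute value in the minimal equation of $t_j$. This shows that the initial form of $t_j$ is algebraic over the field generated by $\gr C$ and the initial forms of the elements of $F$. That field thus has transcendence degree at least $n$ over $\gr C$. So some $n$ elements of $F$ are monomial coordinates for $x$.
\end{proof}

\subsection{Products of monomial subsets}
The tensor product of points is not continuous on whole Berkovich spaces, but it is continuous on compact monomial subsets.

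\begin{lemma}\label{lem_product}
For $i=1,\ldots,m$ let $V_i$ be a geometrically integral quasi-projective $K$-variety and let $\Sigma_i\subseteq (V_i)_C^{\an}$ be compact and monomial. The tensor product of norms defines a continuous map
\[
\Sigma_1\times\cdots\times\Sigma_m\longrightarrow (V_1\times\cdots\times V_m)_C^{\an}\ ,\qquad (x_1,\ldots,x_m)\longmapsto x_1\otimes\cdots\otimes x_m\ .
\]
Its image is monomial, and the $i$-th projection of $x_1\otimes\cdots\otimes x_m$ is $x_i$.
\end{lemma}

\begin{proof}
Let $x_i\in\Sk(f^{(i)})$ and write $f=(f^{(1)},\ldots,f^{(m)})$. The domain $B=\bigotimes_C C(V_i)$ is finite over its subring $A=\bigotimes_C C(f^{(i)})$. Since $C$ is algebraically closed, the tensor product seminorm $z$ on $B$ is multiplicative \cite[Corollaire 3.14]{Poi13}. Tensor products preserve isometric inclusions \cite[Lemme 3.1]{Poi13}. So $z$ restricts to $x_i$ on $C(V_i)$, and on $A$ it restricts to the norm with monomial coordinates $f$. The kernel of $z$ is a prime ideal that meets $A$ trivially, so it is zero. Hence $z$ defines a point $x_1\otimes\cdots\otimes x_m$ of $\Sk(f)$.

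We claim that it is the only point $y\in\Sk(f)$ with projections $x_i$. Indeed, $y\leq z$ on $B$ by the definition of the tensor product seminorm, and $y=z$ on $A$. Every element of the fraction field of $B$ has the form $b/a$ with $b\in B$ and $a\in A$. So $y\leq z$ on this field, and taking inverses gives $y=z$.

Cover each $\Sigma_i$ by finitely many sets $\Sk(f^{(i)})$, and choose a dense open subset $U_i\subseteq V_i$ on which all the functions involved are units. Let $W$ be the set of points of $(\prod V_i)_C^{\an}$ whose $i$-th projection lies in $\Sigma_i$ for all $i$. It is contained in $(\prod U_i)_C^{\an}$. It is compact, because it is closed in the analytification of a product of projective compactifications of the $V_i$. By the claim, the set of all tensor products is the intersection of $W$ with a finite union of sets $\Sk(f)$, which are closed in $(\prod U_i)_C^{\an}$. It is therefore monomial and compact. Its projection to $\prod\Sigma_i$ is a continuous bijection, so it is a homeomorphism.
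\end{proof}

\subsection{Rigidity of monomial subsets}
The following lemma will let us place a prescribed monomial subset inside the image of a Hrushovski--Loeser retraction. It is modeled on the arguments of \cite[Section 8.3]{HL16}.

\begin{lemma}\label{lem_rigid}
Let $U$ be a geometrically integral $K$-variety of dimension $n$ and let $f_1,\ldots,f_n$ be units on $U$. A homotopy $h_t\colon U_C^{\an}\rightarrow U_C^{\an}$ with $h_0=\id$ that preserves all $|f_i|$ fixes $\Sk(f)$ pointwise.
\end{lemma}

\begin{proof}
On $\Sk(f)$ we have $\val\circ f\circ h_t=\val\circ f$, and this map is open by \eqref{eq_open}. Lemma~\ref{lem_open} shows that $f\circ h_t$ sends $\Sk(f)$ into $\Sk_n$, so $h_t$ preserves $\Sk(f)$. For $x\in\Sk(f)$ the path $t\mapsto h_t(x)$ thus stays in a fiber of \eqref{eq_open}. This fiber is finite, so the path is constant.
\end{proof}

\subsection{Existence of skeletons}

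\begin{definition}\label{def_skeleton}
Let $X$ be a geometrically integral quasi-projective $K$-variety. A \emph{skeleton} of $X$ is a pair $(\Sigma,\rho)$, where
\begin{enumerate}[(i)]
\item $\Sigma\subseteq X_C^{\an}$ is a compact, monomial, $G$-stable subset that is tame as a $G$-space, and
\item $\rho\colon X_C^{\an}\rightarrow\Sigma$ is a $G$-equivariant retraction that is a homotopy equivalence.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop_existence}
Let $X$ be smooth, geometrically connected, and quasi-projective over $K$.
\begin{enumerate}[(i)]
\item The variety $X$ has a skeleton.
\item If $\calX$ is a proper polystable model of $X$, then Berkovich's skeleton of the base change of $\calX$ to the valuation ring of $C$, with its retraction, is a skeleton of $X$. If $k$ is algebraically closed, then $G$ acts trivially on it, and it is identified with the skeleton of $\calX$ in $X^{\an}$.
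\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $\Upsilon$ and $f_1,\ldots,f_m$ as in Theorem~\ref{thm_HL}~(ii). Near every point of a dense open subset of $\Upsilon$, some $n$ of the functions $-\log|f_j|$ define an open map to $\R^n$. By Lemma~\ref{lem_open} the corresponding $f_j$ are monomial coordinates at that point. For a fixed $n$-tuple this is a closed condition on $\Upsilon$, so every point of $\Upsilon$ has monomial coordinates among the $f_j$. By Lemma~\ref{lem_algebraic} the set $\Upsilon$ is monomial. Now take for $\Sigma$ a compact tame subspace onto which $\Upsilon$ equivariantly deformation retracts, and let $\rho$ be the composition of the two retractions.

(ii) By \cite[Theorems 5.2, 5.4, and 8.1]{Ber99}, the skeleton is a strong deformation retract of $X_C^{\an}$. It is the realization of a finite polysimplicial set that depends only on the geometric special fiber of $\calX$. The construction is compatible with extensions and automorphisms of the ground field. This gives tameness, equivariance, and the last assertion.

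It remains to see that the skeleton is monomial. The model is covered by finitely many \'etale charts, each of which is \'etale over a product of schemes with equations $t_0\cdots t_l=a$, where $a\neq 0$, in affine spaces. On each chart the skeleton is the preimage of the skeleton of this product. The latter consists of points for which the variables other than the $t_0$ of each factor are monomial coordinates. So Lemma~\ref{lem_algebraic} applies.
\end{proof}

\section{Skeletons of Quot schemes}\label{sec_Quot}

In this section $X$ is a quasi-projective $K$-scheme without isolated points and $E$ is a coherent sheaf with support $X$. We write
\[
Q=\Quot^d(E)\qquad\text{and}\qquad P=Q\times_{X_d}X^d\ .
\]
A point of $P$ is a quotient $E\twoheadrightarrow T$ together with an ordering $(x_1,\ldots,x_d)$ of the zero-cycle of $T$.

For every quasi-projective $K$-scheme $W$ with a morphism to $X_d$, the projection $W\times_{X_d}X^d\rightarrow W$ is finite and surjective, and $S_d$ acts transitively on its geometric fibers. Its analytification is a closed surjection whose fibers are the $S_d$-orbits. Hence, as topological spaces,
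\begin{equation}\label{eq_quotient}
W^{\an}=(W\times_{X_d}X^d)_C^{\an}\big/(S_d\times G)\ .
\end{equation}

\subsection{Flags with prescribed supports}
Let $S$ be a quasi-projective $K$-scheme with morphisms $x_1,\ldots,x_d\colon S\rightarrow X$, and let $\calM$ be a coherent sheaf on $X\times S$ that is flat over $S$. For $0\leq j\leq d$ let $\Fl_j(\calM)$ be the $S$-scheme parametrizing chains
\[
\calM=\calM_0\supseteq\calM_1\supseteq\cdots\supseteq\calM_j
\]
in which $\calM_{i-1}/\calM_i$ is an invertible sheaf on the graph of $x_i$. The sheaves $\calM_i$ are flat over the base, and their formation commutes with base change. So these schemes are constructed inductively: $\Fl_0(\calM)=S$, and
\[
\Fl_{j+1}(\calM)=\PP\big((x_{j+1},\id)^\ast\calM_j\big)\longrightarrow\Fl_j(\calM)
\]
is the projective scheme of invertible quotients of the restriction of the universal sheaf $\calM_j$ to the graph of $x_{j+1}$.

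\begin{lemma}\label{lem_flags}
Suppose that, for every $j<d$ and every point of $\Fl_j(\calM)$ with values in a field, the point $x_{j+1}$ lies in the support of $\calM_j$. Then $\Fl_d(\calM)^{\an}\rightarrow S^{\an}$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The map $\Fl_{j+1}(\calM)^{\an}\rightarrow\Fl_j(\calM)^{\an}$ is proper. Its fiber over a point $s$ is the analytification of the projective space, over the completed residue field $\mathcal H(s)$, of one-dimensional quotients of the fiber of $\calM_j$ at $x_{j+1}$. This vector space is non-zero by Nakayama's lemma. The analytification of a non-empty projective space is contractible \cite[Theorem 6.1.5]{Ber90}. By Theorem~\ref{thm_HL}~(i) and Lemma~\ref{lem_Vietoris}, each step of the tower is a homotopy equivalence.
\end{proof}

\begin{proposition}\label{prop_ordered}
Let $Z\rightarrow X_d$ be a morphism from a quasi-projective $K$-scheme. Set $P_Z=P\times_{X_d}Z$ and $Z'=X^d\times_{X_d}Z$. Then $P_Z^{\an}\rightarrow Z'^{\an}$ is a homotopy equivalence.
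\end{proposition}

\begin{proof}
Both $Z'$ and $P_Z$ come with $d$ morphisms to $X$. We apply the flag construction twice.

First let $F=\Fl_d(E)\rightarrow Z'$ be the flag scheme of the pullback of $E$. Over a field $L$, a subsheaf $E_j\subseteq E_L$ of finite colength agrees with $E_L$ away from finitely many closed points. Its support is closed and $X_L$ has no isolated points, so the support is all of $X_L$. By Lemma~\ref{lem_flags}, the map $F^{\an}\rightarrow Z'^{\an}$ is a homotopy equivalence.

Next let $F'=\Fl_d(\mathcal T)\rightarrow P_Z$ be the flag scheme of the universal quotient $\mathcal T$. At a point of $P_Z$ with values in a field, the zero-cycle of $T$ is $x_1+\cdots+x_d$. For any chain $T=T_0\supseteq\cdots\supseteq T_j$ as above, the zero-cycle of $T_j$ is therefore $x_{j+1}+\cdots+x_d$. So $x_{j+1}$ lies in the support of $T_j$, and $F'^{\an}\rightarrow P_Z^{\an}$ is a homotopy equivalence too.

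Taking the preimage in $E$ of a flag in $\mathcal T$ defines a morphism $F'\rightarrow F$ of proper $Z'$-schemes. It is bijective on points with values in any field. Indeed, the inverse sends a flag $E_\bullet$ to the quotient $T=E/E_d$ with the flag $E_\bullet/E_d$, and the zero-cycle of this $T$ is $x_1+\cdots+x_d$. So $F'^{\an}\rightarrow F^{\an}$ is a proper continuous bijection, that is, a homeomorphism. The compositions $F'\rightarrow P_Z\rightarrow Z'$ and $F'\rightarrow F\rightarrow Z'$ agree, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_homotopy}}

\begin{proof}[Proof of Theorem~\ref{thm_homotopy}]
(i) By Proposition~\ref{prop_ordered}, applied over the ground field $C$, the $(S_d\times G)$-equivariant map $(P_Z)_C^{\an}\rightarrow (Z')_C^{\an}$ is a homotopy equivalence. By Theorem~\ref{thm_HL}~(i), both spaces are equivariantly homotopy equivalent to tame ones. Lemma~\ref{lem_orbit} and \eqref{eq_quotient} now show that
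\[
(Q\times_{X_d}Z)^{\an}\longrightarrow Z^{\an}
\]
is a homotopy equivalence. The case $Z=X_d$ is the assertion about $\pi^{\an}$. For $z\in X_d^{\an}$, replace $K$ by $\mathcal H(z)$ and let $Z$ be the rational point defined by $z$. We conclude that the fiber of $\pi^{\an}$ over $z$ is contractible.

(ii) By Theorem~\ref{thm_HL}~(iii) and induction on $d$, the $(S_d\times G)$-equivariant map
\begin{equation}\label{eq_Kuenneth}
(X^d)_C^{\an}\longrightarrow (X_C^{\an})^d
\end{equation}
is a homotopy equivalence. Its source is equivariantly homotopy equivalent to a tame space by Theorem~\ref{thm_HL}~(i) for $X^d$. The same is true for its target, as one sees by taking the $d$-th power of the deformation retraction for $X$. Apply Lemma~\ref{lem_orbit} and \eqref{eq_quotient} once more.
\end{proof}

\subsection{The section of the tropicalization map}\label{sec_section}
Now suppose that $X$ is geometrically integral and that $(\Sigma,\rho)$ is a skeleton of $X$. By \eqref{eq_quotient} we have $Q^{\an}=P_C^{\an}/(S_d\times G)$. The tropicalization map is the quotient by $S_d\times G$ of the composition
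\[
\tau\colon P_C^{\an}\longrightarrow (X^d)_C^{\an}\longrightarrow (X_C^{\an})^d\xrightarrow{\ \rho^d\ }\Sigma^d\ .
\]
In particular it is continuous.

Let $r\geq1$ be the rank of $E$. A basis of the generic fiber of $E$ trivializes $E$ on a dense open subset $U\subseteq X$. Let $P^\circ\subseteq P$ be the open subscheme lying over the tuples of pairwise distinct points of $U$. Over such a tuple, a quotient of length $d$ amounts to a one-dimensional quotient of $E$ at each of the $d$ points. This identifies $P^\circ$, equivariantly for $S_d$, with a dense open subset of $(X\times\PP^{r-1})^d$.

Let $\eta$ be the Gauss point of $(\PP_C^{r-1})^{\an}$, which is monomial and fixed by $G$. Lemma~\ref{lem_product} provides a continuous map
\[
\widetilde\mu\colon\Sigma^d\longrightarrow (P^\circ)_C^{\an}\ ,\qquad (x_1,\ldots,x_d)\longmapsto (x_1\otimes\eta)\otimes\cdots\otimes(x_d\otimes\eta)
\]
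with monomial image and with $\tau\circ\widetilde\mu=\id$. The tensor product is compatible with permutations and with $G$, so $\widetilde\mu$ is equivariant. It descends to a continuous section
\[
\mu\colon\Sigma_d\longrightarrow Q^{\an}
\]
of $\trop$. The construction depends only on the chosen basis, and for $r=1$ it involves no choice.

\subsection{Proof of Theorem~\ref{thm_main}}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
A skeleton exists by Proposition~\ref{prop_existence}. This is the only place where smoothness is used. A coherent sheaf of positive rank on $X$ has support $X$, so the results of this section apply, and we take $\mu$ as in Section~\ref{sec_section}.

Each of the three maps that make up $\tau$ is a homotopy equivalence: the first by Proposition~\ref{prop_ordered} over $C$, the second by \eqref{eq_Kuenneth}, and the third by Definition~\ref{def_skeleton}. Since $\tau\circ\widetilde\mu=\id$, the map $\widetilde\mu$ is a homotopy equivalence. By Lemma~\ref{lem_orbit}, so is $\mu$. Its image $A=\mu(\Sigma_d)$ is homeomorphic to the compact polyhedron $\Sigma_d$.

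The set $\widetilde\mu(\Sigma^d)$ lies in a finite union of sets $\Sk(f)$, where the $f$ are tuples of rational functions on $P^\circ$ defined over $K$. Choose a dense open subset $U'\subseteq P^\circ$ on which all these functions are units. Theorem~\ref{thm_HL}~(i) gives an $(S_d\times G)$-equivariant strong deformation retraction of $P_C^{\an}$ onto a tame space $\Upsilon$ that preserves $(U')_C^{\an}$ and the absolute values of these functions. By Lemma~\ref{lem_rigid} it fixes $\widetilde\mu(\Sigma^d)$ pointwise. Hence $\widetilde\mu(\Sigma^d)\subseteq\Upsilon$.

Passing to orbit spaces, we find that $Q^{\an}$ strongly deformation retracts onto the tame space $\Upsilon/(S_d\times G)$, which contains $A$. The inclusion $A\hookrightarrow Q^{\an}$ is a homotopy equivalence and $\mu\circ\trop$ is a retraction onto $A$. By Lemma~\ref{lem_strong}, this retraction is homotopic to the identity relative to $A$.
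\end{proof}

\subsection{The case of curves}
We close this section by comparing Theorem~\ref{thm_main} with \cite{BU22} and by showing that it does not extend to singular curves.

\begin{proposition}\label{prop_curves}
Suppose that $k$ is algebraically closed. Let $X$ be a smooth, geometrically connected, projective curve with a semistable model whose dual tropical curve $\Gamma$ has at least one edge. Then $\mu$ is the only continuous section of $\trop\colon X_d^{\an}\rightarrow\Sym^d(\Gamma)$. In the situation of \cite{BU22}, the set $\mu(\Sym^d(\Gamma))$ is therefore the skeleton of the polystable model constructed there, and $\mu\circ\trop$ is its retraction.
\end{proposition}

\begin{proof}
Let $I_1,\ldots,I_d$ be pairwise disjoint open intervals in the interiors of edges of $\Gamma$. Their preimages in $X^{\an}$ are open annuli $A_1,\ldots,A_d$. The product $\prod I_i$ is an open subset of $\Sym^d(\Gamma)$. Its preimage in $X_d^{\an}$ is homeomorphic to the analytic product $\prod A_i\subseteq\Gm^{d,\an}$, on which $\trop$ is the map $\val$. By Lemma~\ref{lem_open}, the only continuous section over $\prod I_i$ is the one with values in $\Sk_d$. The union of these open subsets is dense in $\Sym^d(\Gamma)$, so any two continuous sections agree. Finally, the main theorem of \cite{BU22} says that the skeleton of their model is the image of a continuous section of $\trop$, and that its retraction is $\trop$ followed by this section.
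\end{proof}

\begin{example}\label{ex_node}
Let $K=C$ and let $X$ be the nodal cubic obtained from $\PP^1$, with coordinate $z$, by gluing $0$ to $\infty$. The function $|z|$ defines a deformation retraction of $X^{\an}$ onto the circle $\Sigma=[0,\infty]/(0\sim\infty)$, which passes through the node $p$. By Theorem~\ref{thm_homotopy}, the map $\trop\colon\Hilb^2(X)^{\an}\rightarrow\Sym^2(\Sigma)$ is a homotopy equivalence. We claim that it has no continuous section.

For $0<s<\infty$ consider the divisor $D_s=[s]+[2s]$ on $\Sigma$. As in the previous proof, a continuous section has to send $D_s$ to the image of the monomial point with $|z_1|=s$ and $|z_2|=2s$. For $s\rightarrow0$ this point converges to the subscheme $z^2=0$ on one branch of the node. For $s\rightarrow\infty$ it converges to the subscheme $z^{-2}=0$ on the other branch. These are different points of $\Hilb^2(X)$, although $D_s$ converges to $2[p]$ in both cases.
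\end{example}

\section{The Abel--Jacobi map}\label{sec_AbelJacobi}

Suppose that $K$ is algebraically closed and let $X$ be an integral projective curve of arithmetic genus $g$, with dualizing sheaf $\omega$. By \cite[Section 8]{AK80}, the torsion-free sheaves of rank one and Euler characteristic $e$ on $X$ have a projective moduli scheme $\overline J_e$. Twisting by line bundles identifies these schemes with each other, and any one of them is called the \emph{compactified Jacobian}. Sending a quotient of $\omega$ to its kernel defines the \emph{Abel--Jacobi map}
\[
\alpha_d\colon\Quot^d(\omega)\longrightarrow\overline J_{g-1-d}\ .
\]
Its fiber over a sheaf $I$ is the projective space of lines in $\Hom(I,\omega)$; see again \cite[Section 8]{AK80}.

\begin{proof}[Proof of Corollary~\ref{cor_Jacobian}]
Choose $d\geq\max(g,b,1)$. By duality we have
\[
\dim\Hom(I,\omega)=h^1(I)\geq-\chi(I)=d-g+1\geq1\ ,
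\]
so all fibers of $\alpha_d$ are non-empty projective spaces. By Lemma~\ref{lem_Vietoris}, the map $\alpha_d^{\an}$ is a homotopy equivalence. Theorem~\ref{thm_homotopy} then shows that $\overline J_{g-1-d}^{\an}$ is homotopy equivalent to $\Sym^d(X^{\an})$.

We conclude with an argument of Ong \cite{Ong03}. The space $X^{\an}$ is homotopy equivalent to a connected graph with first Betti number $b$, and thus to the complex plane with the points $1,\ldots,b$ removed. The $d$-th symmetric power of the latter is the space of monic complex polynomials of degree $d$ that do not vanish at $1,\ldots,b$. Since $d\geq b$, interpolation identifies it with $(\mathbb C^\ast)^b\times\mathbb C^{d-b}$, which is homotopy equivalent to $(S^1)^b$.
\end{proof}

\section{Open questions}

\subsection{Fiberwise deformations}
Berkovich's deformation onto the skeleton of a polystable model moves each point inside a fiber of the retraction. Our homotopy comes from Lemma~\ref{lem_strong}, and the proof gives no such control.

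\begin{question}
Suppose that $\Sigma$ is the skeleton of a polystable model of $X$. Can the homotopy in Theorem~\ref{thm_main} be chosen to preserve all fibers of $\trop$?
\end{question}

\subsection{Beyond quasi-projective varieties}
The flag construction of Section~\ref{sec_Quot} is local around the support of a zero-cycle. We use quasi-projectivity to work with schemes rather than algebraic spaces and to apply Theorem~\ref{thm_HL}.

\begin{question}
Do Theorems~\ref{thm_main} and~\ref{thm_homotopy} hold for the Douady spaces of points on a proper $K$-analytic space?
\end{question}

\begin{thebibliography}{DHLY24}

\bibitem[AK80]{AK80} A.~B. Altman and S.~L. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. \textbf{35} (1980), 50--112.

\bibitem[Arm68]{Arm68} M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

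\bibitem[Ber90]{Ber90} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr., vol.~33, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93} V.~G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

\bibitem[Ber99]{Ber99} V.~G. Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. \textbf{137} (1999), 1--84.

\bibitem[BF19]{BF19} M.~Brown and T.~Foster, \emph{Rational connectivity and analytic contractibility}, J. Reine Angew. Math. \textbf{747} (2019), 45--62.

\bibitem[BM19]{BM19} M.~V. Brown and E.~Mazzon, \emph{The essential skeleton of a product of degenerations}, Compos. Math. \textbf{155} (2019), 1259--1300.

\bibitem[BR15]{BR15} M.~Baker and J.~Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves}, Int. Math. Res. Not. IMRN (2015), no.~16, 7436--7472.

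\bibitem[Bre72]{Bre72} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[BU22]{BU22} M.~Brandt and M.~Ulirsch, \emph{Symmetric powers of algebraic and tropical curves: a non-Archimedean perspective}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 586--618; arXiv:1812.08740.

\bibitem[DHLY24]{DHLY24} A.~Ducros, E.~Hrushovski, F.~Loeser, and J.~Ye, \emph{Tropical functions on a skeleton}, J. \'Ec. polytech. Math. \textbf{11} (2024); arXiv:2210.04003.

\bibitem[Duc12]{Duc12} A.~Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et mod\`eles}, Confluentes Math. \textbf{4} (2012), no.~4.

\bibitem[EL99]{EL99} G.~Ellingsrud and M.~Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. \textbf{37} (1999), 245--254.

\bibitem[GHHZ21]{GHHZ21} M.~G. Gulbrandsen, L.~H. Halle, K.~Hulek, and Z.~Zhang, \emph{The geometry of degenerations of Hilbert schemes of points}, J. Algebraic Geom. \textbf{30} (2021), 1--56.

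\bibitem[Gro61]{Gro61} A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, expos\'e 221, 1961.

\bibitem[Hai01]{Hai01} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem[HL16]{HL16} E.~Hrushovski and F.~Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Stud., vol.~192, Princeton Univ. Press, 2016.

\bibitem[Iar72]{Iar72} A.~Iarrobino, \emph{Reducibility of the families of $0$-dimensional schemes on a variety}, Invent. Math. \textbf{15} (1972), 72--77.

\bibitem[Jel20]{Jel20} J.~Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. \textbf{220} (2020), 581--610.

\bibitem[Oli76]{Oli76} R.~Oliver, \emph{A proof of the Conner conjecture}, Ann. of Math. (2) \textbf{103} (1976), 637--644.

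\bibitem[Ong03]{Ong03} B.~W. Ong, \emph{The homotopy type of the symmetric products of bouquets of circles}, Internat. J. Math. \textbf{14} (2003), 489--497.

\bibitem[Poi13]{Poi13} J.~Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France \textbf{141} (2013), 267--297.

\bibitem[Qui67]{Qui67} D.~G. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math., vol.~43, Springer, 1967.

\bibitem[She16]{She16} T.~Shen, \emph{A Lefschetz hyperplane theorem for non-Archimedean Jacobians}, arXiv:1610.02417 (2016).

\bibitem[ST25]{ST25} Q.~Shafi and C.~Tschanz, \emph{From logarithmic Hilbert schemes to degenerations of hyperk\"ahler varieties}, arXiv:2512.21190 (2025).

\end{thebibliography}

\end{document}
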